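# Indirect selection in Wright–Fisher models: a universal law with sharp exponent 5/6

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Wright–Fisher models in which individuals are admitted to reproduce one at a time, until an arbitrary stopping rule ends the season. Suppose that at type frequencies $p$ the number admitted is $nv(p)+O(n^\kappa)$. If $\kappa<5/6$, then for every rule and any number of types the process converges to a diffusion in which indirect selection is the gradient of $1/v$. Fixation probabilities and absorption times converge too. For two types we obtain the asymptotic fixation probability of a single mutant. The exponent is sharp: at $\kappa=5/6$ a rule with constant $v$ can produce any smooth compactly supported drift, and beyond it selection can dominate genetic drift. A special case settles the boundary problem left open by Goudenège and Zitt.

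## 1. Introduction

### 1.1 Earlier results

How is a behaviour selected when it harms competitors but gives its bearer no direct advantage? Goudenège and Zitt [GZ] studied this for one mating system. Each of $\lfloor sn\rfloor$ females in turn picks a male uniformly among those of the $n$ males that are still available. A white male retires after mating. A black male stays available, although he sires only once. The next $n$ males are sampled from the offspring of the sires, white offspring having relative weight $1+\beta/n$.

For $s<1$ they proved that the white frequency converges to a diffusion with variance $x(1-x)/v_s$ and drift $x(1-x)(\beta-v_s'/v_s^2)$, where
$$xv_s-(1-x)\log(1-v_s)=s,\qquad v_s(1)=\min(s,1).\tag{1}$$
For $s\ge1$ they obtained convergence only away from $x=1$. They left open the behaviour at that boundary, and with it the approximation of absorption probabilities and times. They also cautioned that other mechanisms might give other coefficients.

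González Casanova, Miró Pina and Pardo [GMP] introduced a model in which two types consume $\vartheta$ and $1$ units of a fixed resource. Alsmeyer, Cordero and Dopmeyer [ACD] proved its diffusion limit by uniform renewal theory. They found the drift $-(1-\vartheta)x(1-x)$, correcting [GMP]. They also treat mutation and a variant that discards the last individual, which we do not consider.

To my knowledge these are the strongest existing results. Each concerns two types and one mechanism, and each rests on computing the one-generation drift to order $1/n$. We show that both drifts are instances of one law, and we find the exponent at which that law fails.

### 1.2 The model

Let $\mathbb S$ be the probability simplex in $\mathbb R^d$, with vertices $e_i$. Under $\mathbb P_p$, let $\xi_1,\xi_2,\dots$ be i.i.d. with $\mathbb P_p(\xi_k=e_i)=p_i$, and put $S_k=\xi_1+\dots+\xi_k$. Let $\mathcal F_k$ be generated by $\xi_1,\dots,\xi_k$ and by independent auxiliary randomness whose law does not depend on $p$.

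A **rule** is a bounded $(\mathcal F_k)$-stopping time $K\ge1$. Whether the $k$th individual is admitted is independent of its own type, so any selection created by a rule is indirect.

Fix rules $K=K_n$ and a continuous direct selection $\beta:\mathbb S\to\mathbb R^d$. Define $x^\beta\in\mathbb S$ by $x_i^\beta\propto x_i(1+\beta_i(x)/n)$. The chain $X=X^n$ moves as follows:
$$\text{given }X_k=x,\quad X_{k+1}\text{ has the law of }S_K/K\text{ under }\mathbb P_{x^\beta}.$$
Let $T_n$ be the time at which it reaches a vertex.

**Hypothesis $\mathbf H(\kappa)$.** There are a constant $C_0$ and a function $v:\mathbb S\to(0,\infty)$ such that
$$K_n\le C_0n,\qquad \sup_p\mathbb P_p\big(|K_n-nv(p)|>C_0n^\kappa\big)\le C_0n^{-4}.$$
Moreover $h:=1/v$ has the form $h(p)=H(\sqrt{p_1},\dots,\sqrt{p_d})$ with $H\in C^1(\mathbb R^d)$.

Every positive $v\in C^1(\mathbb S)$ has this form. No regularity, monotonicity or renewal structure is required of the rule.

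Write $x_*$ for the smallest positive coordinate of $x$. Call $x$ **admissible** if $x_*\ge1/(C_0n)$. Every state after time $0$ is admissible. Put
$$G(x)=\operatorname{diag}(x)-xx^{\mathsf T},\qquad b=G(\nabla h+\beta),\qquad Lf=\tfrac12h\,G:\nabla^2f+b\cdot\nabla f .$$
On the closed simplex, $b$ means $\sigma\nu$, where
$$\sigma_{ij}=(\delta_{ij}-x_i)\sqrt{x_j},\qquad \nu_j=\tfrac12\partial_jH(\sqrt x)+\sqrt{x_j}\,\beta_j(x).\tag{2}$$
Thus $\sigma\sigma^{\mathsf T}=G$, the field $b$ is continuous, and $|b_i|\le C\sqrt{x_i}$.

### 1.3 New results

**Theorem 1 (universality).** Assume $\mathbf H(\kappa)$ with $\kappa<5/6$, and let admissible initial states converge to $x$. The martingale problem for $L$ has a unique solution $Y$ started at $x$, and $Y$ reaches a vertex at a finite time $T$. With the Skorokhod topology on paths,
$$\big((X_{\lfloor nt\rfloor})_{t\ge0},\;T_n/n,\;X_{T_n}\big)\Rightarrow(Y,\,T,\,Y_T).$$
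All moments of $T_n/n$ converge.

For $d=2$, identify a state with the frequency $x$ of type 1, and write $\beta$ for $\beta_1-\beta_2$. Define $\pi$ by
$$\pi(0)=0,\qquad\pi(1)=1,\qquad \pi'(x)\propto v(x)^2\exp\Big(-2\int_0^x\beta v\Big).$$

**Theorem 2 (fixation, down to one mutant).** Assume $d=2$ and $\mathbf H(\kappa)$ with $\kappa<5/6$. Uniformly over admissible initial states $x\in(0,1)$,
$$\Pr(\text{type 1 fixes})=\pi(x)+o\big(x(1-x)\big).$$

For $\beta=0$ this gives an inverse-square law. Introduce each type into the other at the same vanishing frequency. The ratio of the fixation probabilities of types 1 and 2 tends to $v(0)^2/v(1)^2$. It depends only on the sizes of the two pure populations, whatever the types do when mixed, and it favours the type with the smaller population.

**Theorem 3 (sharpness).** Let $d=2$, $\beta=0$, $\psi\in C_c^\infty(0,1)$ and $n^{-1/6}\le\epsilon_n\to0$. There are rules with $|K_n-n|\le C\epsilon_nn$ surely for which the following holds whenever $X_0\to x$.

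1. If $\epsilon_n=n^{-1/6}$, then $X_{\lfloor nt\rfloor}$ converges to the solution of $dY=\psi(Y)\,dt+\sqrt{Y(1-Y)}\,dW$.
2. If $n^{1/6}\epsilon_n\to\infty$, then $X_{\lfloor t\sqrt n/\epsilon_n^3\rfloor}$ converges to the solution of $\dot y=\psi(y)$.

Here $v\equiv1$, so Theorem 1 is false under $\mathbf H(5/6)$. Part 2 shows that purely indirect selection can have any strength between $1/n$ and $o(n^{-1/2})$, even when the population size is asymptotically constant.

**Corollary 4 (the problem of [GZ]).** For every $s>0$, the conclusions of Theorems 1 and 2 hold for the Goudenège–Zitt chain on all of $[0,1]$, with $v=v_s$. In particular,
$$\frac{\Pr(\text{a single black male's type fixes})}{\Pr(\text{a single white male's type fixes})}\longrightarrow\Big(\frac{\min(s,1)}{1-e^{-s}}\Big)^2\exp\Big(-2\beta\int_0^1v_s\Big).$$

As another example, let individuals consume independent random amounts, bounded above and away from zero, with mean $a_i$ for type $i$. Stop when the total reaches $n$. Hoeffding's inequality gives $\mathbf H(\kappa)$ for all $\kappa>1/2$, with $h=\sum a_ip_i$. This extends the drift of [ACD] to random consumption and any number of types. Reading the draws in pairs, with cost $2a_{ij}>0$ for genotype $ij$, gives a diploid model with $h=\sum a_{ij}p_ip_j$.

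### 1.4 Method

We start from an exact bias formula of a kind familiar in sequential analysis (see Coad and Woodroofe [CW]). The formula alone does not prove Theorem 1. Under $\mathbf H(\kappa)$ the one-generation drift can have order $n^{\kappa-3/2}\gg1/n$, so the generators need not converge.

We average this oscillating drift over blocks of generations, using correctors as in homogenization [PSV]. Let $\rho$ be the relative fluctuation of $K$. The term of order $\rho$ averages out because it is a gradient. The term of order $\rho^2$ averages out because it is a quadratic form with an odd kernel. The cubic term can survive, and it displaces the chain by $\rho^3\sqrt n$ in $n$ generations. This is the source of the exponent.

Throughout, $c$ and $C$ are positive constants that may change from line to line, and $n$ is large.

## 2. The bias formula and the block estimate

**Lemma 5.** For every rule, $\;\mathbb E_p[S_K/K]-p=G(p)\nabla_p\,\mathbb E_p[1/K]$.

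*Proof.* For $z\in\mathbb N^d$ write $|z|=\sum z_i$. We have $\mathbb P_p(S_K=z)=c_zp^z$ with $c_z$ independent of $p$. Hence $\mathbb E_p[1/K]=\sum_zc_zp^z/|z|$, a finite sum. The operator $(G\nabla)_i=p_i\partial_i-p_i\sum_jp_j\partial_j$ is tangent to $\mathbb S$ and sends $p^z$ to $(z_i-|z|p_i)p^z$. ∎

In Sections 2–5 assume $\mathbf H(\kappa)$, with $1/2<\kappa<5/6$ without loss of generality. Fix
$$\tfrac16<a<a'<1-\kappa,\qquad \varepsilon=n^{\kappa-1},\qquad\rho=n^{-a}.$$
For admissible $x$ put $\ell=\sqrt{nx_*}$, and define the block length
$$m=m(x)=\begin{cases}1&\text{if }\ell\le n^{a'}\text{ or }x\text{ is a vertex},\\ \lceil\rho^2\ell^2\rceil&\text{otherwise.}\end{cases}$$
Then $m\le Cnx_*$ and $\max_xm(x)=o(n)$.

**Proposition 6.** There is $\gamma>0$ such that, uniformly over admissible $X_0=x$, the displacement $D=X_m-x$ satisfies
$$\mathbb ED_i=\frac mn\Big[b_i(x)+o(1)\sqrt{x_i}+O(n^{-\gamma})\sqrt{x_i/x_*}\Big],\tag{3}$$
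$$\mathbb ED_iD_j=\frac mn\Big[h(x)G_{ij}(x)+o(1)\sqrt{x_ix_j}\Big],\tag{4}$$
$$\mathbb E\max_{k\le m}|X_{k,i}-x_i|^4\le C(mx_i/n)^2.\tag{5}$$

## 3. Proof of the block estimate

Absent types stay absent, and the claim is trivial at vertices. So assume $d\ge2$ and all $x_i>0$. Since $x_i\ge c/n$, changing the chain on an event of probability $O(mn^{-4})$ does not affect (3)–(5).

### 3.1 Short blocks

Suppose $\ell\le n^{a'}$, and let $p=x^\beta$. Truncate $K$ above and below so that $K=nv(p)(1+O(\varepsilon))$ surely. It remains a stopping time.

The variable $M=S_K-Kp$ has mean zero and covariance $(\mathbb EK)G(p)$, and $\mathbb EM_i^4\le C(nx_i)^2$. Also
$$D_i=O(x_i/n)+n^{-1}h(p)(1+O(\varepsilon))M_i .$$
This gives (4) and (5). It also gives
$$|n\mathbb ED_i-b_i|\le C\sqrt{x_i}+C\varepsilon\sqrt{nx_i}=C(\ell/\sqrt n+\varepsilon\ell)\sqrt{x_i/x_*},$$
which proves (3).

### 3.2 Long blocks: coordinates

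Now suppose $\ell>n^{a'}$, and put $r=\sqrt m$. Then $r\asymp\rho\ell\ge n^{a'-a}$ and $n^{-1/2}\le1/\ell\le\rho$.

Let $\Lambda=n^\delta$. Write $\tilde O(A)$ for $O(\Lambda^CA)$, where the exponent $C$ does not depend on $\delta$. Write $\mathfrak e$ for any quantity that is $o(n^{-1/2})+O(n^{-\gamma}/\ell)$. We take $\delta$ and $\gamma$ so small that $\tilde O(\rho)=o(1)$ and
$$\tilde O\Big(\rho^3+\frac\rho\ell+\frac{\varepsilon+\rho^2}{r}+\frac\rho m\Big)=\mathfrak e.\tag{6}$$
The term $\rho^3$ is where $a>1/6$ is needed.

Give $\mathbb T=\{u\in\mathbb R^d:\sum u_i=0\}$ the Euclidean norm $|u|^2=\sum u_i^2/x_i$. Derivatives and Gaussian laws on $\mathbb T$ refer to this norm, and $\alpha,\alpha'$ index an orthonormal basis. Put
$$N=\lceil nv(x)(1+\rho\Lambda^2)\rceil,\qquad N_-=\lfloor nv(x)(1-\rho\Lambda^2)\rfloor,$$
$$p(\theta)=x+\theta/\sqrt N,\qquad B_j=\{\theta\in\mathbb T:|\theta|\le jr\Lambda\}.$$

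For $\theta\in B_4$ and $p=p(\theta)$ we have $p_i/x_i=1+O(\rho\Lambda)$, so $v(p)=v(x)+O(\rho\Lambda)$. Hence the rule $\bar K=(K\vee N_-)\wedge N$ equals $K$ outside an event of $\mathbb P_p$-probability $O(n^{-4})$. Set
$$\eta=1-\bar K/N\in[0,C\rho\Lambda^2],\qquad QF(\theta)=\mathbb E_{p(\theta)}F\big(\sqrt N(S_{\bar K}/\bar K-x)\big).$$

Let $\Gamma(\theta)$ be the covariance operator of $\xi_1-p$ on $\mathbb T$. Explicitly,
$$\langle u,\Gamma u\rangle=\sum_ip_iu_i^2/x_i^2-\langle u,\theta\rangle^2/N.$$
So $\Gamma(0)=I$. On $B_4$ we have $\Gamma-I=\tilde O(\rho)$, and all derivatives of $\Gamma$ are $O(1/\ell)$.

The summands $(\xi_k-p)/\sqrt N$ are bounded by $C/\ell$. By the inequalities of Rosenthal and Doob,
$$U=(S_{\bar K}-\bar Kp)/\sqrt N,\qquad Z=(S_N-Np)/\sqrt N$$
have uniformly bounded moments of each order.

The variable $\theta+Z=\sqrt N(S_N/N-x)$ lies in a translate of a lattice that does not depend on $\theta$. By sufficiency of $S_N$, the function
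$$g(\zeta)=\mathbb E[\eta\mid\theta+Z=\zeta]$$
does not depend on $\theta$ either. Set $g=0$ at unattainable lattice points. Extend $g$ to $\mathbb T$ as a constant on each lattice cell; these cells have diameter $O(1/\ell)$. Then $\|g\|_\infty\le C\rho\Lambda^2$.

Let $\varphi_t$ be the centred Gaussian density with covariance $tI$. Let $\Phi_t$ be convolution with $\varphi_t$, and put $\Phi=\Phi_1$. For a lattice point $\zeta$ with $|\zeta-\theta|\le\Lambda$, Stirling's formula gives
$$\mathbb P_p(\theta+Z=\zeta)=(1+\tilde O(\rho))\int_{\mathrm{cell}(\zeta)}\varphi_1(z-\theta)\,dz.\tag{7}$$
Indeed, the multinomial local approximation has relative error $O(\Lambda^3/\ell)$, replacing $p$ by $x$ in the covariance costs $\tilde O(\rho)$, and a cell has volume $N^{-(d-1)/2}\prod x_i^{-1/2}$. For both laws, the region $|\zeta-\theta|>\Lambda$ contributes less than any power of $1/n$ to any fixed moment.

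### 3.3 One generation

Put $\|F\|_*=\max_{1\le k\le4}\|\nabla^kF\|_\infty$.

**Lemma 7.** On $B_4$,
$$(Q-\Phi)F=\tfrac12(\Gamma-I):\nabla^2\Phi F+\operatorname{div}\Phi(g\nabla F)-\tfrac12\Phi(g\Delta F)+\tilde O(\rho^2+1/\ell)\|F\|_*.$$
In particular $(Q-\Phi)F=\tilde O(\rho)\|F\|_*$.

*Proof.* Take $\|F\|_*=1$. The new position is $\theta+U/(1-\eta)$, so
$$QF(\theta)=\mathbb E\big[F(\theta+U)+\eta\,U\cdot\nabla F(\theta+U)\big]+\tilde O(\rho^2).$$
Given $\mathcal F_{\bar K}$, the variable $Z-U$ is centred with covariance $\eta\Gamma$. Its signed third moments are $O(\eta/\ell)$, and its fourth moments are $O(\eta^2+\eta/\ell^2)$. Taylor's formula gives
$$\mathbb EF(\theta+Z)=\mathbb E\big[F(\theta+U)+\tfrac12\eta\Delta F(\theta+U)\big]+\tilde O(\rho^2).$$
Let $J(u)=u\cdot\nabla F(\theta+u)-\frac12\Delta F(\theta+u)$. Since $|\nabla^2J(u)|\le C(1+|u|)$, the same conditioning gives $\mathbb E[\eta(J(Z)-J(U))]=\tilde O(\rho^2)$. Therefore
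$$QF(\theta)=\mathbb EF(\theta+Z)+\mathbb E[g(\theta+Z)J(Z)]+\tilde O(\rho^2).$$

In the first term, Lindeberg's method replaces $Z$ by a Gaussian of covariance $\Gamma$ at cost $O(1/\ell)$. Expanding in the covariance then gives $\Phi F+\frac12(\Gamma-I):\nabla^2\Phi F+\tilde O(\rho^2)$.

By (7), the second term is $\int g(\theta+z)J(z)\varphi_1(z)\,dz+\tilde O(\rho^2)$. Since $z\varphi_1=-\nabla\varphi_1$, this integral equals $\operatorname{div}\Phi(g\nabla F)-\frac12\Phi(g\Delta F)$. ∎

### 3.4 The drift modulo divergences

For functions on $B_3$, write $F_1\equiv F_2$ if
$$F_1-F_2=\operatorname{div}V+\tilde O(\rho^3+\rho/\ell)\quad\text{for some }V\text{ with }\|V\|_{C^5(\mathbb T)}=\tilde O(\rho^2).$$
Fix a smooth cutoff $\omega$, equal to $1$ on $B_3$ and supported in $B_4$, whose derivatives of each order are bounded uniformly in $n$. The product rule and $\nabla\Gamma=O(1/\ell)$ give
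$$(\Gamma-I)_{\alpha\alpha'}\,\partial_{\alpha'}F\equiv0\qquad\text{whenever }\|F\|_{C^5(B_4)}=\tilde O(\rho).\tag{8}$$
Here $V$ has the single component $\omega(\Gamma-I)_{\alpha\alpha'}F$.

Let $q(\theta)=\mathbb E_{p(\theta)}[N/\bar K-1]$. By Lemma 5, the mean displacement under $Q$ is exactly
$$\mu=\Gamma\nabla q.$$

All derivatives of $q$ on $B_4$ are $O(\rho\Lambda^2)$. To see this, take a unit vector $u$. On $\mathcal F_N$, the likelihood ratio of $\mathbb P_{p(\theta+tu)}$ to $\mathbb P_{p(\theta)}$ has the form $\prod_{j\le N}(1+t\lambda_j)$. The $\lambda_j$ are independent and centred, with variance at most $2/N$. By orthogonality, its $k$th derivative at $t=0$ has second moment at most $2^kk!$, which proves the claim.

By (7), $q=\Phi g+\tilde O(\rho^2)$ on $B_4$. So $R=\omega(q-\Phi g)$ is $\tilde O(\rho^2)$, while its derivatives of each order are $O(\rho\Lambda^2)$. Apply the Landau–Kolmogorov inequality
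$$\|\nabla^kR\|_\infty\le C\|R\|_\infty^{1-k/M}\|\nabla^MR\|_\infty^{k/M}$$
with a fixed $M\ge5/\delta$. It gives $\|R\|_{C^5}=\tilde O(\rho^2)$. Together with (8), this yields
$$\mu_\alpha\equiv\partial_\alpha\Phi g.\tag{9}$$

### 3.5 Two correctors

Define $\chi_\alpha=\sum_{j=1}^m\partial_\alpha\Phi_jg$. We use the heat kernel bound
$$\|\nabla^k\Phi_jF\|_\infty\le C_kj^{-k/2}\|F\|_\infty.\tag{10}$$
It shows that every derivative of $\chi_\alpha$ of positive order is $\tilde O(\rho)$. The key claim is
$$(Q-\Phi)\chi_\alpha\equiv0.\tag{11}$$

Apply Lemma 7 to $\chi_\alpha$. Its first term is covered by (8), its second is already a divergence of the right size, and its remainder is $\tilde O(\rho^3+\rho/\ell)$.

It remains to treat $\Phi(g\Delta\chi_\alpha)$. We have $\Delta\chi_\alpha=\mathsf k*g$, where $\mathsf k=\sum_{j=1}^m\Delta\partial_\alpha\varphi_j$. The kernel $\mathsf k$ is **odd**, and
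$$\int|y||\mathsf k(y)|\,dy\le C\sum_{j\le m}1/j\le C\log n.$$
Put $w_y(\theta)=g(\theta)g(\theta-y)$, so that $w_{-y}(\theta)=w_y(\theta+y)$. Oddness gives
$$(g\Delta\chi_\alpha)(\theta)=\tfrac12\int\mathsf k(y)\,[w_y(\theta)-w_y(\theta+y)]\,dy.$$
Applying $\Phi$,
$$\Phi(g\Delta\chi_\alpha)(\theta)=-\tfrac12\operatorname{div}\int\!\!\int_0^1y\,\mathsf k(y)\,(\Phi w_y)(\theta+ty)\,dt\,dy .$$
The vector field on the right has $C^5$ norm at most $C\|g\|_\infty^2\log n=\tilde O(\rho^2)$. This proves (11).

Now $(\Phi-I)\chi_\alpha=\partial_\alpha\Phi_{m+1}g-\partial_\alpha\Phi g$. By (9) and (11), on $B_3$,
$$\mu_\alpha+(Q-I)\chi_\alpha=\partial_\alpha\Phi_{m+1}g+\operatorname{div}V_\alpha+\mathfrak e,\qquad\|V_\alpha\|_{C^5}=\tilde O(\rho^2).$$

Define the second corrector $\chi'_\alpha=\sum_{j=0}^{m-1}\Phi_j\operatorname{div}V_\alpha$, with $\Phi_0=I$. By (10),
$$\|\chi'_\alpha\|_\infty=\tilde O(\rho^2r),\qquad\|\chi'_\alpha\|_*=\tilde O(\rho^2),\qquad(\Phi-I)\chi'_\alpha=-\operatorname{div}V_\alpha+\tilde O(\rho^2/r).$$
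Lemma 7 gives $(Q-\Phi)\chi'_\alpha=\tilde O(\rho^3)$. By (6), the map $\Psi(\theta)=\theta+\chi(\theta)+\chi'(\theta)$ therefore satisfies
$$(Q-I)\Psi=\nabla\Phi_{m+1}g+\mathfrak e\ \text{ on }B_3,\qquad\nabla\Psi=I+o(1)\ \text{ on }\mathbb T.\tag{12}$$

### 3.6 The averaged drift

Put $\hat h(\theta)=(N/n)h(p(\theta))-1$. For $u\in\mathbb T$,
$$\partial_u\hat h=\frac{\sqrt N}n\sum_i\partial_iH(\sqrt p)\frac{u_i}{2\sqrt{p_i}} .$$
Since $|u_i|\le\sqrt{x_i}\,|u|$ and $\nabla H$ is continuous, we have $\nabla\hat h=\nabla\hat h(0)+o(n^{-1/2})$ on $B_4$. As an element of $\mathbb T$, the vector $\nabla\hat h(0)$ is $(\sqrt N/n)\,(G\nabla h)(x)$.

Hypothesis $\mathbf H(\kappa)$ gives $q=\hat h+O(\varepsilon)$ on $B_4$. So $\Phi g-\omega\hat h$ is $\tilde O(\varepsilon+\rho^2)$ on $B_3$, and it is bounded everywhere. For $1\le j\le m$, the tails of $\varphi_j$ and $\nabla\varphi_j$ beyond distance $r\Lambda$ are smaller than any power of $1/n$. Hence, on $B_2$,
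$$\nabla\Phi_{j+1}g=\nabla\hat h(0)+o(n^{-1/2})+\tilde O\big((\varepsilon+\rho^2)/\sqrt j\big).$$

Taking $j=m$ evaluates (12). Summing over $j<m$, and using $\nabla\Phi g=\tilde O(\rho)$, bounds the oscillation of $\chi$. With (6) and the bound on $\chi'$ we obtain, on $B_2$,
$$(Q-I)\Psi=\frac{\sqrt N}n(G\nabla h)(x)+\mathfrak e,\qquad\Psi(\theta)-\Psi(0)=\theta+m\,\mathfrak e.\tag{13}$$

### 3.7 Running the chain

Run the chain from $x$ with the rule $\bar K$, and let $\theta_k$ be its coordinate at time $k$. Let $\tau$ be the minimum of $m$ and the exit time from $B_1$.

For $k<\tau$, direct selection moves the sampling point from $\theta_k$ to
$$\theta_k+(\sqrt N/n)G(x)\beta(x)+o(n^{-1/2})\in B_2.$$
By (12) and (13), the increment of $\Psi(\theta_k)$ therefore has conditional mean
$$(\sqrt N/n)\,b(x)+\mathfrak e=O(1/\ell).$$
The increment is also $U+o(1)$ in every $L^j$. So it has bounded conditional moments and conditional covariance $I+o(1)$.

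The total drift up to time $\tau$ is $O(m/\ell)=o(r)$. Burkholder's inequality and $\nabla\Psi=I+o(1)$ give $\|\max_{k\le\tau}|\theta_k|\|_{L^j}\le C_jr$ for each $j$. Thus the probability of leaving $B_1$ by time $m$ is smaller than any power of $1/n$. The second part of (13) now gives
$$\mathbb E\theta_\tau=m\big[(\sqrt N/n)b(x)+\mathfrak e\big],\qquad\mathbb E[\theta_\tau\otimes\theta_\tau]=m(I+o(1)).$$

This chain can be coupled to agree with $X$ up to time $m$ outside an event of probability $O(mn^{-4})$. Return to the original coordinates using $D=\theta_m/\sqrt N$, $|u_i|\le\sqrt{x_i}\,|u|$ and $n/N=h(x)+o(1)$. This gives (3)–(5). ∎

## 4. Proof of Theorem 1

**The limit.** By (2), solutions of the martingale problem for $L$ correspond to weak solutions of
$$dY=\sigma(Y)\big(\sqrt{h(Y)}\,dW+\nu(Y)\,dt\big).$$
The function $\nu/\sqrt h$ is bounded, so Girsanov's theorem removes the drift. A time change with rate bounded above and below then removes $h$. Both operations are invertible, and the result is the neutral Wright–Fisher martingale problem, which is well posed [E].

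The neutral diffusion reaches a vertex in uniformly bounded mean time. Moment bounds on the Girsanov density then give $t_0$ and $c>0$ such that $\Pr(T\le t_0)\ge c$ from every starting point. In particular $T<\infty$ almost surely.

**A concavity estimate.** Suppose a real variable $D$ satisfies $\mathbb ED^2\ge c\varsigma^2$ and $\mathbb ED^4\le C\varsigma^4$. Then $\mathbb E[D^2;|D|\le A\varsigma]\ge c\varsigma^2/2$ for some $A=A(c,C)$. Let $f$ be concave, with $-f''\ge\lambda$ at the points of its domain within $A\varsigma$ of $z$. It follows that
$$\mathbb Ef(z+D)-f(z)\le f'(z)\,\mathbb ED-c\lambda\varsigma^2/4.\tag{14}$$

**Convergence of paths.** Define
$$\mathcal Af(x)=\frac n{m(x)}\,\mathbb E\big[f(X_{m(x)})-f(x)\mid X_0=x\big],\qquad\mathcal V(x)=\sum_i\sqrt{x_i}-1 .$$
Let $x$ be admissible and not a vertex. For the rarest type, apply (14) to the square root with $\varsigma^2=mx_*/n\le Cx_*^2$. For the other types, use concavity alone. By Proposition 6,
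$$\mathcal A\mathcal V(x)\le C-c\,x_*^{-1/2}.\tag{15}$$
After enlarging $C$ this also holds at vertices. For smooth $f$, Taylor's formula and Proposition 6 give
$$\mathcal Af(x)=Lf(x)+o(1)\,x_*^{-1/2}.\tag{16}$$

Define block times by $\tau_0=0$ and $\tau_{k+1}=\tau_k+m(X_{\tau_k})$. Summing (15) gives
$$\mathbb E\sum_{k:\,\tau_k\le nt}\frac{\tau_{k+1}-\tau_k}n\,(X_{\tau_k})_*^{-1/2}\le C(1+t).$$
Put $\bar X_t=X_{\tau_k}$ for $\tau_k\le nt<\tau_{k+1}$. By (16) and the last bound,
$$f(\bar X_t)-\int_0^tLf(\bar X_u)\,du$$
is a martingale plus an error whose supremum on bounded intervals tends to $0$ in $L^1$.

The standard martingale criterion [EK, §§3.9 and 4.8] gives tightness, and every limit solves the martingale problem for $L$. Hence $\bar X\Rightarrow Y$.

By (5), the probability that $X$ moves by more than $\eta$ within some block starting before $nt$ is at most $C\eta^{-4}(1+t)\max_xm(x)/n$. This tends to $0$, so $X_{\lfloor n\cdot\rfloor}\Rightarrow Y$.

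**Absorption.** The function $\mathcal V\ge0$ vanishes exactly at the vertices. By (15), there is $\eta_0>0$ such that $\mathcal A\mathcal V\le-1$ whenever $0<\mathcal V<\eta_0$. Stop the block chain when it leaves this set. Optional stopping gives
$$\Pr(T_n>\eta n\mid X_0=x)\le(\eta^{-1}+\eta_0^{-1})\,\mathcal V(x).$$
By the Markov property at time $\lfloor nt\rfloor$, for all $t,\eta>0$,
$$\limsup_n\Pr\big(T_n>n(t+\eta)\big)\le\Pr(T>t).$$

In a coupling in which the paths converge almost surely, we also have $\liminf T_n/n\ge T$. These two facts imply $T_n/n\to T$ in probability. Since vertices are absorbing, $X_{T_n}\to Y_T$ as well.

Finally, compactness of $\mathbb S$ and the convergence just proved give $\Pr(T_n\le n(t_0+1))\ge c/2$, uniformly over admissible initial states. So $T_n/n$ has uniformly exponential tails, and its moments converge. ∎

## 5. Proof of Theorem 2

We enclose the fixation probability between a submartingale and a supermartingale, a device going back to Moran [M].

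Put $w=x(1-x)$. Proposition 6, applied to the rarer type, gives
$$\mathbb ED=\tfrac mn\big[w(h'+\beta)+o(\sqrt w)+O(n^{-\gamma})\big],\qquad\mathbb ED^2=\tfrac mn\,w\,(h+o(1)),\qquad\mathbb ED^4\le C\big(\tfrac mnw\big)^2.$$
We have $L\pi=0$, $\pi'\asymp1$ and $|\pi''|\le Cw^{-1/2}$. Integrating the last bound gives $|\pi'(y)-\pi'(x)|\le C|y-x|w^{-1/2}$ for all $y\in[0,1]$.

Consider the remainder in the second-order Taylor expansion of $\pi(x+D)$. By the last bound, its absolute mean is at most $C(m/n)\sqrt w$. On each set $\{w\ge\eta\}$ it is also $o(m/n)$, by continuity of $\pi''$ and the fourth moment bound. Hence it is $(m/n)\,o(1)\,w^{1/4}$ uniformly, and
$$\mathcal A\pi=o(1)\,w^{1/4}+O(n^{-\gamma}).\tag{17}$$

Put $z=\pi(x)$, so that $z(1-z)\asymp w$. Define
$$V_1=-z\log z-(1-z)\log(1-z),\qquad V_2=1-z^{5/4}-(1-z)^{5/4}.$$
The increment of $z$ satisfies the assumptions of (14) with $\varsigma^2=mw/n\le Cw^2$. Using (17) and $w\ge c/n$, we get
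$$\mathcal AV_1\le-c,\qquad\mathcal AV_2\le-cw^{1/4}+Cn^{-\gamma}.$$
So $V=V_2+n^{-\gamma/2}V_1$ satisfies, at all admissible interior states,
$$0\le V\le Cw,\qquad\mathcal AV\le-c\,(w^{1/4}+n^{-\gamma/2}).$$

By (17) there are $\delta_n\to0$ with $|\mathcal A\pi|\le-\delta_n\mathcal AV$. Along the block times, $\pi+\delta_nV$ is therefore a bounded supermartingale and $\pi-\delta_nV$ is a bounded submartingale. Absorption is almost sure, and at absorption both equal the indicator that type 1 fixes. Thus
$$|\Pr(\text{type 1 fixes})-\pi(x)|\le\delta_nV(x)=o(w).\qquad∎$$

## 6. Proof of Theorem 3

The rule is a ratchet, in the spirit of Brownian motors. It modulates the mean and the variance of $1/K$ periodically, a quarter period out of phase. In this section $S_k$ counts type 1, and $i=\sqrt{-1}$.

**The rule.** Put $c_*=e^{1/2}/\big(1600(1-e^{-1/2})\big)$. Choose $A$ so large that
$$u(p)=\frac{\psi(p)}{c_*A^3\sqrt{p(1-p)}}$$
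satisfies $|u|\le1$. Choose $w\in C_c^\infty(0,1)$ with $0\le w\le1$ and $w=1$ on the support of $\psi$. Set $\epsilon=A\epsilon_n$ and $\Theta(p)=2\sqrt n\arcsin\sqrt p$. For $j\in\{-1,0,1\}$ define
$$\sigma_j=1+j\epsilon,\qquad c_{\pm1}=\frac{\pm w+iu}{40},\qquad c_0=-\frac{2iu}{40},\qquad q_j(p,\theta)=\tfrac13+2e\operatorname{Re}\big(c_j(p)e^{i\theta}\big).$$
The $q_j$ are positive and sum to $1$.

After $k=\lfloor n/2\rfloor$ draws, compute $\hat p=S_k/k$. Choose $j$ with probability $q_j(\hat p,\Theta(\hat p))$, and stop at $K=k_j:=\lceil n/\sigma_j\rceil$. Clearly $|K-n|\le C\epsilon_nn$.

**The Gaussian model.** Freeze $p$. With $W$ a standard Brownian motion, define
$$PF(\theta)=\sum_j\mathbb E\big[q_j(p,\theta+2W_{1/2})\,F(\theta+\sigma_jW_{1/\sigma_j})\big].$$
Its mean displacement is
$$\mu(\theta)=\sum_jj\epsilon\,\mathbb E\big[q_j(p,\theta+2W_{1/2})W_{1/2}\big]=2\operatorname{Re}\Big(\frac{i\epsilon w}{20}e^{i\theta}\Big).$$

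Put $E_l(\theta)=e^{il\theta}$ and $\phi_l=\frac13\sum_je^{-\sigma_jl^2/2}$. The Gaussian characteristic function gives $P=P_0+P_1$, where $P_0E_l=\phi_lE_l$ and
$$P_1E_l=\Big(\sum_jc_je^{-\sigma_j(l^2/2+l)}\Big)E_{l+1}+\Big(\sum_j\bar c_je^{-\sigma_j(l^2/2-l)}\Big)E_{l-1}.$$
Since $\sum c_j=0$, both coefficients are $O(\epsilon)$ for fixed $l$.

Let $\mathcal R$ invert $I-P_0$ on the nonconstant modes and vanish on constants. Put
$$\chi_1=\mathcal R\mu,\qquad\chi_2=\mathcal RP_1\chi_1,\qquad\chi_3=\mathcal RP_1\chi_2,\qquad\chi=\chi_1+\chi_2+\chi_3 .$$
The function $P_1\chi_2$ has only odd modes, so its mean over a period is zero. Hence $\mu+(P-I)\chi$ equals the mean of $P_1\chi_1$ plus $P_1\chi_3$, and the latter is $O(\epsilon^4)$. Moreover,
$$\sum_j\bar c_je^{\sigma_j/2}=\frac{e^{1/2}}{20}\Big[w\sinh\tfrac\epsilon2-iu\big(\cosh\tfrac\epsilon2-1\big)\Big].$$
Using $wu=u$, we conclude that
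$$\mu+(P-I)\chi=\frac2{1-\phi_1}\operatorname{Re}\Big(\frac{i\epsilon w}{20}\sum_j\bar c_je^{\sigma_j/2}\Big)+O(\epsilon^4)=c_*u\,\epsilon^3+O(\epsilon^4).\tag{18}$$
As a function of $(p,\theta)$, $\chi$ is $O(\epsilon)$ together with all its derivatives. It vanishes for $p$ outside the support of $w$.

**The true chain.** Let $X_0=p$ lie in a fixed compact neighbourhood of the support of $w$ in $(0,1)$. For $l\in\{k,k_{-1},k_0,k_1\}$, Taylor's formula gives
$$\Theta(S_l/l)=\Theta(p)+\frac nl\,\frac{S_l-lp}{\sqrt{np(1-p)}}+O_{L^2}(n^{-1/2}).$$
Lindeberg's method replaces the normalized partial sums jointly by $W_{1/2}$ and $W_{1/\sigma_j}$, at cost $O(n^{-1/2})$ in each of the smooth expectations below. Freezing the slowly varying arguments at $p$ has the same cost. So for smooth $F$ with bounded derivatives,
$$\mathbb EF(X_1,\Theta(X_1))=PF(p,\cdot)(\Theta(p))+O\big(n^{-1/2}\|F\|_{C^3}\big).\tag{19}$$
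For the drift we use $\sum q_j=1$ and $n/k_j-1=j\epsilon+O(1/n)$:
$$\mathbb EX_1-p=\frac1n\sum_j\Big(\frac n{k_j}-1\Big)\mathbb E\big[q_j(\hat p,\Theta(\hat p))(S_k-kp)\big]=\sqrt{\frac{p(1-p)}n}\,\mu(\Theta(p))+O\Big(\frac\epsilon n\Big).\tag{20}$$
Also $\mathbb E(X_1-p)^2=p(1-p)/n+O(\epsilon/n)$ and $\mathbb E|X_1-p|^3=O(n^{-3/2})$.

For smooth $f$ define
$$f_n(p)=f(p)+\sqrt{p(1-p)/n}\;f'(p)\,\chi(p,\Theta(p)).$$
Then $f_n\to f$ uniformly. Combine (18)–(20). The errors total $O(\epsilon^4n^{-1/2}+\epsilon/n)$, which is $o(\epsilon_n^3n^{-1/2})$ because $\epsilon_n^3\ge n^{-1/2}$. Therefore
$$\mathbb Ef_n(X_1)-f_n(p)=\frac{p(1-p)}{2n}f''(p)+\frac{\epsilon_n^3}{\sqrt n}\big(\psi(p)f'(p)+o(1)\big).$$

For $p$ outside the chosen neighbourhood, $\hat p$ and $X_1$ avoid the support of $w$ except with exponentially small probability. The same formula then holds directly, so it is uniform on $[0,1]$.

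Multiply by $n$ in case 1 and by $\sqrt n/\epsilon_n^3$ in case 2. Both limiting martingale problems are well posed, so the convergence criterion used in Section 4 completes the proof. ∎

## 7. Proof of Corollary 4

**The rule.** Let the $n$ males be independently white with probability $x$. Reveal their colours in the order in which they are first chosen. Suppose $j$ males have been chosen so far, $l$ of them black. The next female chooses a new male with probability $(n-j)/(n-j+l)$, and his colour is a fresh sample. The season ends when the females or the available males run out.

So the number $K\le n$ of sires is a rule. The white frequency $Z_k$ among the sires of generation $k$ is a chain of the kind defined in Section 1.2.

**Concentration.** We use the classical Poisson embedding of urn schemes; a Poisson heuristic for (1), due to J. E. Taylor, is recorded in [GZ]. Give each male an independent rate-one Poisson clock, and switch off a white male's clock after its first ring. The first $\lfloor sn\rfloor$ rings are then the females' choices.

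At time $t(u)=-\log(1-u)$, the number of males whose clock has rung is $\mathrm{Bin}(n,u)$. The total number of rings is a sum of $n$ i.i.d. variables, each dominated by a $\mathrm{Poisson}(t(u))$ variable and with mean
$$F(u)=xu+(1-x)t(u).$$
Note that $F'\ge1$.

Write $v=v_s(x)$ and $\epsilon=n^{-1/4}$. Then $F(v-\epsilon)\le s-\epsilon$ and $t(v-\epsilon)\le\log n$. By Bernstein's inequality, outside an event of probability smaller than any power of $1/n$, fewer than $\lfloor sn\rfloor$ rings occur by time $t(v-\epsilon)$, and $K\ge n(v-2\epsilon)$.

The bound $K\le n(v+2\epsilon)$ is trivial if $v+2\epsilon\ge1$. Otherwise it follows in the same way at time $t(v+\epsilon)$. So $|K-nv|\le2n^{3/4}$ outside an event of superpolynomially small probability, uniformly in $x$.

**Regularity.** Equation (1) defines a smooth function $v$ on $[0,1)$, with $v(0)=1-e^{-s}$. With $t=-\log(1-v)$,
$$v'=\frac{(t-v)e^{-t}}{xe^{-t}+1-x}>0.$$
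Equation (1) also gives $v(1-)\le\min(s,1)$, and $v(1-)=s$ if $v(1-)<1$. So $v$ is continuous at $1$.

For $x\ge1/2$ the denominator above is at least $\frac12e^{-3t/4}(1-x)^{1/4}$. Hence
$$v'\le2te^{-t/4}(1-x)^{-1/4}\le C(1-x)^{-1/4}.$$
Thus $\sqrt{x(1-x)}\,v'\to0$ at both endpoints, and $1/v$ is a $C^1$ function of $\arcsin\sqrt x\in[0,\pi/2]$. Therefore $\mathbf H(3/4)$ holds for every $s>0$, including $s=1$, and Theorems 1 and 2 apply to $Z$.

**From sires to males.** The chain of [GZ] records the frequency among all males. At time $k+1$ this is a $\mathrm{Bin}(n,Z_k^\beta)$ variable divided by $n$. By Hoeffding's inequality it is uniformly close to $Z_k$ over $O(n)$ generations. The two chains fix the same type, at times differing by at most one.

It remains to treat the first season, which has exactly $j$ white males, $0<j<n$. This is the model above with $x=j/n$, conditioned on $S_n=j$. That event has probability at least $1/(n+1)$. So, outside a superpolynomially small event, we still have $k_-\le K\le k_+\le n$ for integers $k_\pm=nv(x)+O(n^{3/4})$.

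Both $Z_0$ and $Z'=S_{k_+}/k_+$ then lie between $S_{k_-}/k_+$ and $S_{k_+}/k_-$. These two bounds have means $x(1+o(1))$. Arguing in the same way for black gives
$$\mathbb E|Z_0-Z'|=o(w),\qquad w=x(1-x).$$
The hypergeometric proportion $Z'$ has mean $x$ and variance at most $Cw/n$. Hence $Z_0-x\to0$ in probability, which transfers Theorem 1.

The bound on $\pi'$ in Section 5 gives $\mathbb E\pi(Z')=\pi(x)+O(\sqrt w/n)$. Since $w\ge1/(2n)$, it follows that $\mathbb E\pi(Z_0)=\pi(x)+o(w)$. Also $\mathbb E[Z_0(1-Z_0)]\le Cw$. This transfers Theorem 2. The limiting ratio in the corollary is $\pi'(1)/\pi'(0)$. ∎
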